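\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\OO}{\mathscr O}
\newcommand{\U}{\mathrm U(1)}
\newcommand{\ol}{\overline}
\newcommand{\set}{\,|\,}

\begin{document}
\title{Short proofs for the degenerations of LeBrun twistor spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
N.~Honda identified three limits of the LeBrun twistor spaces on $n\CP^2$. They correspond to (a) LeBrun metrics on $(n-1)\CP^2$, (b) LeBrun's scalar-flat K\"ahler metric on $\OO(-n)$, and (c) the Gibbons--Hawking metrics. We give short proofs of all three results. In the principal case (b), extracting $n$-th roots turns the equation of the limit into a quadric. The twistor fibration is then the vector product on $\CC^3$, and its derivative gives both the normal bundle of the twistor lines and the metric.
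\end{abstract}
\maketitle

\section{Introduction}

A conformal structure on an oriented 4-manifold is self-dual when its anti-self-dual Weyl curvature is zero. Such a structure is encoded in a complex threefold, its twistor space \cite{AHS}. To recognize a given threefold as a twistor space, one has to fiber it by twistor lines. This can be laborious even when the threefold has a simple equation, and it still leaves the metric to be identified.

LeBrun \cite{LB91} associated to $n$ points of the hyperbolic space $\mathscr H^3$ a self-dual metric on $n\CP^2$, whose twistor space is bimeromorphic to a conic bundle $xy=P_1\cdots P_nz^2$ over $\CP^1\times\CP^1$. Honda \cite{Ho11} determined the limit of this space when one point escapes to infinity, when all the points collide, and when $\mathscr H^3$ is rescaled to $\RR^3$. The collision theorem has the longest proof of the three, and it is the basis of the deformation theory in \cite{Ho13}. We regard it as the main theorem, and our purpose is to prove it more simply. We also prove the other two, and we use no result of \cite{Ho11}.

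In Section 2 we fix homogeneous coordinates and treat the escaping point \cite[Theorems 2.1, 2.2]{Ho11}. We write down the birational map between the two conic bundles and resolve it by one blow-up. This replaces the computation of direct images and the equivariance argument of the original proof.

In Section 3 we prove the main theorem \cite[Theorems 3.2, 3.3]{Ho11}: the collision limit is the twistor space of LeBrun's metric on $\OO(-n)$. The original proof finds two families of real curves, checks over several kinds of base points that they foliate the space, and excludes the normal bundle $\OO\oplus\OO(2)$ by deformation theory. It then identifies the metric through Pontecorvo's theorem \cite{Po}, a criterion for asymptotic flatness on a branched cover, and a uniqueness theorem of \cite{LB88}. We instead substitute $x=p^n$, $y=q^n$, which presents the space as a $\CC^*$-quotient of an open subset of a quadric. All twistor lines then come from straight lines, the foliation property follows from the Cauchy--Schwarz inequality, and the metric is computed directly. The only theorem of twistor theory that we need is the inverse twistor construction. The idea of using such a quotient comes from Joyce \cite{Jo}.

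In Section 4 we treat the Gibbons--Hawking limit \cite[Theorem 4.3]{Ho11}, by writing the whole family as two equations. In Section 5 we discuss the relation of our argument to earlier work.

\section{The degeneration from $n\CP^2$ to $(n-1)\CP^2$}

\subsection{Projective models}
We use homogeneous coordinates as in \cite{KS}. Let $u=(u_0,u_1)$ and $v=(v_0,v_1)$ be coordinates on the factors of $Q=\CP^1\times\CP^1$. A dot always denotes the complex \emph{bilinear} product, so $u\cdot v=u_0v_0+u_1v_1$. A point of the bundle $\mathbb P(\OO(n-1,1)\oplus\OO(1,n-1)\oplus\OO)$ is a class $[u,v;x,y,z]$, with $u$, $v$ and $(x,y,z)$ non-zero, under
\begin{equation}\label{weights}
(u,v;x,y,z)\sim(au,\,bv;\,ca^{n-1}bx,\,cab^{n-1}y,\,cz),\qquad a,b,c\in\CC^*.
\end{equation}
For a non-zero form $P$ of bidegree $(n,n)$ put
\[
X(P):=\{xy=P(u,v)z^2\}.
\]
Its singular points are the points $x=y=0$ over the singular points of the divisor $P=0$. If $P$ is real, meaning $P(\ol v,\ol u)=\ol{P(u,v)}$, then $X(P)$ has the real structure
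\begin{equation}\label{sigma}
\sigma[u,v;x,y,z]=[\ol v,\ol u;-\ol y,-\ol x,\ol z].
\end{equation}

A real $(1,1)$-form $P_i$ is called \emph{positive} if the Hermitian form $P_i(u,\ol u)$ is positive definite. Positive forms up to scale are the points of $\mathscr H^3$. For $n$ distinct points, $X(P_1\cdots P_n)$ is the \emph{projective model} of the LeBrun twistor space. The twistor space itself results from a suitable small resolution and the contraction of the two sections
\[
E=\{x=z=0\},\qquad \ol E=\{y=z=0\};
\]
see \cite[Section 7]{LB91}.

The contraction is explicit for every $P$ (compare Kurke's description in \cite{Ku} and \cite[Section 1]{KS}). On $\{y\ne0\}$ we may put $y=1$ and $x=Pz^2$, so this open set is the line bundle $\OO(-1,1-n)$, with zero section $E$. Let
\begin{equation}\label{W}
W:=\big((\CC^2\setminus0)\times\CC^2\big)\big/\;(v,e)\sim(bv,b^{1-n}e),\qquad b\in\CC^*.
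\end{equation}
The map
\begin{equation}\label{down}
\{y\neq0\}\longrightarrow W,\qquad [u,v;x,y,z]\longmapsto[v,\,zu/y]
\end{equation}
is the blow-up of the origin in each fiber of $W\to\CP^1$, and so it contracts $E$. Likewise $[u,\,zv/x]$ maps $\{x\ne0\}$ onto a second copy $\ol W$ of $W$ and contracts $\ol E$.

\subsection{The limit and its modification}
Let $n\ge2$ and $R:=P_2\cdots P_n$. As in \cite{Ho11}, take coordinates in which $P_1=u_1v_1+\lambda u_0v_0$ and no two of the curves $P_i=0$, $i\ge2$, meet on $\{u_1v_1=0\}$. Letting $\lambda\to0$ sends the first point to infinity and gives
\[
X_\infty:=X(u_1v_1R).
\]
Each curve $P_i=0$ is transverse to both rulings of $Q$, and by positivity it misses the point $u_1=v_1=0$. So the singularities of $X_\infty$ over $\{u_1v_1=0\}$ are $2n-1$ nodes, namely the points where $x=y=0$ and two of $u_1,v_1,R$ vanish. Each lies on at least one of the surfaces
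\[
S:=\{u_1=y=0\},\qquad \ol S:=\{v_1=x=0\},
\]
which are copies of the ruled surface $\Sigma_1=\mathbb P(\OO(1)\oplus\OO)$.

Of the two small resolutions of a node $xy=\alpha\beta$, one leaves the plane $y=\alpha=0$ unchanged and the other blows it up. Hence at most one small resolution of our $2n-1$ nodes leaves both $S$ and $\ol S$ unchanged.

\begin{theorem}\label{thm:a}
Such a small resolution $Y\to X_\infty$ exists. In $Y$ the surfaces $S$ and $\ol S$ can be blown down along their rulings, and the result is the projective model $X(P_2\cdots P_n)$ of the LeBrun twistor space on $(n-1)\CP^2$.
\end{theorem}

\begin{proof}
Write $x',y',z'$ for the fiber coordinates of $X(R)$, and consider the birational map over $Q$
\[
\rho:X(R)\dashrightarrow X_\infty,\qquad (x:y:z)=(u_1x':v_1y':z').
\]
Its three entries vanish together on the disjoint smooth curves
\[
\Gamma=\{u_1=y'=z'=0\},\qquad \ol\Gamma=\{v_1=x'=z'=0\}.
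\]
We \emph{define} $Y$ as the blow-up of $X(R)$ along $\Gamma\cup\ol\Gamma$, and check that it is the required resolution. It is smooth over $\{u_1v_1=0\}$, because $X(R)$ is.

Near $\Gamma$ put $x'=1$, so that $\rho=(u_1:v_1Rz'^2:z')$. The entries generate the ideal $(u_1,z')$ of $\Gamma$. On the blow-up, where $(u_1:z')=(\alpha:\beta)$, we have $\rho=(\alpha:v_1Rz'\beta:\beta)$. On the exceptional divisor this is $(\alpha:0:\beta)$, an isomorphism onto $S$ preserving the rulings. The same holds for $\ol\Gamma$ and $\ol S$.

Being the blow-up of the base ideal, $Y$ is the closure of the graph of $\rho$ in $X(R)\times_QX_\infty$. So the fibers of $Y\to X_\infty$ have dimension at most one, and this map is an isomorphism wherever $\rho^{-1}$ is regular. Now
\[
\rho^{-1}=(v_1x:u_1y:u_1v_1z)=(x^2:u_1^2Rz^2:u_1xz)=(v_1^2Rz^2:y^2:v_1yz).
\]
All three expressions fail only when $x=y=u_1v_1=u_1R=v_1R=0$, that is, at the $2n-1$ nodes. Thus $Y$ is the required small resolution, and $Y\to X(R)$ is the required blow-down.
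\end{proof}

\begin{remark}
For $n=2$ the result is the projective model of the flag twistor space of $\CP^2$. In this case there is a second conjugate pair of surfaces $\Sigma_1$, and a second real way to contract $E$ and $\ol E$. The real automorphism $x\leftrightarrow y$ carries these choices to ours.
\end{remark}

\section{The degeneration to the LeBrun metric on $\OO(-n)$}

Let $n\ge1$, and let all the forms $P_i$ tend to one positive form, which we may take to be $u\cdot v$. The limit is
\[
X_0:=\{xy=(u\cdot v)^nz^2\}.
\]
(In the affine coordinates $u=(1,\beta)$, $v=(\alpha,-1)$ it reads $xy=(\alpha-\beta)^nz^2$, and \eqref{sigma} becomes the real structure of \cite[Section 3]{Ho11}.) Let $Z_0$ be obtained by contracting $E$ and $\ol E$, and put $L_\infty:=\{x=y=0\}$. By \eqref{down},
\[
Z:=Z_0\setminus L_\infty=W\cup\ol W
\]
is a complex manifold.

We recall the metric of \cite{LB88}. Write the round metric on $S^3=\{\omega\in\CC^2\set|\omega|=1\}$ as $g_0+\theta^2$, where $i\theta=\ol\omega\cdot d\omega$. The \emph{LeBrun metric} is the completion of
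\begin{equation}\label{gLB}
g_{\rm LB}=\frac{dr^2}{F}+r^2(g_0+F\theta^2),\qquad
F=\Big(1-\frac1{r^2}\Big)\Big(1+\frac{n-1}{r^2}\Big),
\end{equation}
on $\{r>1\}\times S^3/\mathbb Z_n$, where $\mathbb Z_n$ acts by scalars. It is a scalar-flat K\"ahler, asymptotically locally Euclidean metric on $\OO(-n)$, with the zero section at $r=1$.

We use the inverse twistor construction in the following form (\cite{AHS}, \cite[Theorem 13.69]{Be}).
\begin{quote}
\emph{Let $Z$ be a complex 3-manifold with a free anti-holomorphic involution $\sigma$. Let $\pi:Z\to M$ be a smooth fiber bundle whose fibers are $\sigma$-invariant smooth rational curves with normal bundle $\OO(1)^{\oplus2}$. Then $\pi$ is the twistor fibration, and $\sigma$ the real structure, of a self-dual conformal structure on $M$.}
\end{quote}
By the definition of a twistor space, a point $\zeta\in Z$ then represents the complex structure on $T_{\pi(\zeta)}M$ which $d\pi$ transports from the normal space of the fiber at $\zeta$. Any metric $g$ for which all these complex structures are orthogonal belongs to the conformal class. Indeed they include a quaternionic triple $I,J,K$, and for a tangent vector $e\neq0$ the vectors $e,Ie,Je,Ke$ are orthogonal and of equal length, both for $g$ and for the conformal class.

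\begin{theorem}\label{thm:b}
The manifold $Z_0\setminus L_\infty$, with the real structure $\sigma$, is the twistor space of LeBrun's scalar-flat K\"ahler metric on $\OO(-n)$.
\end{theorem}

\begin{proof}
\emph{Step 1: a quadric.} Putting $x=p^n$, $y=q^n$, $z=1$, we can solve the equation of $X_0$ by $pq=u\cdot v$. Accordingly we set $\xi=(u_0,u_1,q)$, $\eta=(v_0,v_1,-p)$ and
\[
\Omega:=\{[\xi:\eta]\in\CP^5\set \xi\cdot\eta=0,\ \ \xi\ne0,\ \ \eta\ne0,\ \ (p,q)\ne(0,0)\}.
\]
On $\Omega$ we have
\begin{equation}\label{edge}
u=0\ \Longrightarrow\ q\ne0,\ p=0,\qquad\qquad v=0\ \Longrightarrow\ p\ne0,\ q=0.
\end{equation}
Let $\lambda\in\CC^*$ act on $\Omega$ by
\begin{equation}\label{action}
(u,v,p,q)\longmapsto(\lambda^nu,\ v,\ \lambda^{n-1}p,\ \lambda q).
\end{equation}
By \eqref{weights}, $\Phi:=[u,v;p^n,q^n,1]$ is a well-defined invariant map to $Z$ where $u$ and $v$ are non-zero.

The chart $q=1$ of $\Omega$ is $\{(v,u)\in(\CC^2\setminus0)\times\CC^2\}$. There the action is $(\lambda^{-1}v,\lambda^{n-1}u)$, and \eqref{down} gives $\Phi=[v,u]$. This is just the quotient map \eqref{W} defining $W$. In the same way, on the chart $p=1$ the map $\Phi$ is the quotient map defining $\ol W$. Points with $q=0$ go to the image of $\{y=0\}$, which is $Z\setminus W$, and similarly for $p=0$. Hence $\Phi$ extends to a holomorphic principal $\CC^*$-bundle
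\[
\Phi:\Omega\longrightarrow Z.
\]
The free involution $j[\xi:\eta]:=[-\ol\eta:\ol\xi]$ covers $\sigma$, since \eqref{weights} with $(a,b,c)=(-1,1,1)$ gives
\[
\Phi\circ j=[-\ol v,\ol u;(-\ol q)^n,\ol p^{\,n},1]=[\ol v,\ol u;-\ol q^{\,n},-\ol p^{\,n},1]=\sigma\circ\Phi.
\]

\smallskip
\emph{Step 2: a slice.} We claim that every orbit of $\RR_{>0}\subset\CC^*$ meets
\[
\Omega_1:=\{[\xi:\eta]\in\Omega\set|\xi|=|\eta|\}
\]
exactly once, and transversally. Along an orbit, with $t=\lambda^2$, the difference $|\xi|^2-|\eta|^2$ is
\[
f(t)=t^n|u|^2+t|q|^2-|v|^2-t^{n-1}|p|^2.
\]
By \eqref{edge}, $f$ is negative for small $t>0$ and positive for large $t$. So it suffices to show that $f'>0$ at each positive zero, and by moving along the orbit we may assume that the zero is $t=1$. Then $|u|^2-|p|^2=|v|^2-|q|^2$. This number is non-negative, for otherwise $|u||v|<|pq|=|u\cdot v|$. Therefore
\[
f'(1)=|\xi|^2+(n-1)(|u|^2-|p|^2)>0,
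\]
which proves the claim. Consequently $\Phi$ induces a diffeomorphism $\Omega_1/\U\simeq Z$.

\smallskip
\emph{Step 3: the twistor fibration.} Represent points of $\Omega_1$ with $|\xi|=|\eta|=1$, and put
\[
m=(m_0,m_1,m_2):=\ol\xi\times\eta.
\]
This does not depend on the representative. Since $\xi\cdot\eta=0$, the vectors $\xi,\ol\eta,m$ form a unitary basis of $\CC^3$. In particular $\xi,\ol\eta$ is a unitary basis of the Hermitian orthogonal complement $H_m$ of $m$, and the condition $(p,q)\ne(0,0)$ says that $m$ lies in
\[
B:=\{m\in S^5\set(m_0,m_1)\ne(0,0)\}.
\]
By the identity $(a\times b)\times c=(a\cdot c)b-(b\cdot c)a$, the map $[\xi:\eta]\mapsto(m,[\xi])$ from $\Omega_1$ to the bundle $\mathbb P(H)$ over $B$ has the inverse $(m,[\xi])\mapsto[\xi:m\times\xi]$. So $\Omega_1\to B$ is a smooth bundle whose fibers are the straight lines
\[
L_m=\{[\xi:m\times\xi]\set\xi\in H_m\setminus0\}\subset\CP^5.
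\]
They are preserved by $j$, as $(-\eta)\times\ol\xi=m$.

Under \eqref{action}, $\lambda\in\U$ sends $m$ to $(\lambda^{-1}m_0,\lambda^{-1}m_1,\lambda^{-n}m_2)$. This action on $B$ is free. Dividing by it, we obtain a smooth fiber bundle
\[
\pi:Z\longrightarrow M:=B/\U,
\]
and $\Phi$ embeds $L_m$ holomorphically as the fiber over $[m]$. Since $j$ acts freely on $L_m$, the involution $\sigma$ preserves this fiber and acts freely on it.

\smallskip
\emph{Step 4: the normal bundle and the conformal class.} The orbit through $m\in B$ is tangent to $T=i(m_0,m_1,nm_2)$, and
\[
\ol m\cdot T=iN,\qquad N:=|m_0|^2+|m_1|^2+n|m_2|^2>0.
\]
Hence $T_mB=H_m\oplus\RR T$, so that $T_{[m]}M\simeq H_m$. Let $g$ be the metric on $M$ given by the Euclidean norm on $H_m$.

At a point $[\xi:\eta]\in L_m$ consider the variations
\[
(\dot\xi,\dot\eta)=(\alpha m,\ \beta\ol m),\qquad(\alpha,\beta)\in\CC^2.
\]
They preserve $\xi\cdot\eta$, $|\xi|$ and $|\eta|$ to first order, so they are tangent to $\Omega_1$. As $m$ is constant on $L_m$, they form a holomorphic subbundle
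\[
V=\mathrm{Hom}\big(\OO(-1),\,\CC m\oplus\CC\ol m\big)\simeq\OO(1)^{\oplus2}
\]
of $T\Omega|_{L_m}$. The resulting variation of $m$ is
\begin{equation}\label{key}
\dot m=\ol\alpha\,(\ol m\times\eta)+\beta\,(\ol\xi\times\ol m)=-\ol\alpha\,\xi-\beta\,\ol\eta.
\end{equation}
Thus $d\pi\circ d\Phi$ sends $(\alpha,\beta)$ to $\dot m$ by a real linear \emph{isometry} of $\CC^2$ onto $H_m$. Because it is bijective, $d\Phi$ induces a holomorphic isomorphism from $V$ to the normal bundle of $\Phi(L_m)$. So $Z$ is a twistor space over $M$. Because it is isometric, all the induced complex structures on $T_{[m]}M$ are orthogonal for $g$. So the conformal class is $[g]$.

\smallskip
\emph{Step 5: the metric.} Write $m=(\omega,w)/\sqrt{1+|w|^2}$ with $\omega\in S^3$ and $w\in\CC$. Then $[m]\mapsto\ol w\,\omega^{\otimes n}$ is a diffeomorphism $M\simeq\OO(-n)$. (Along $w=0$ its derivative conjugates one coordinate of $H_m$, as does \eqref{key}. So the complex structures of Step 4 induce the complex orientation of $\OO(-n)$.)

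Off the zero section we use the circle action to make $w=\tan\phi$ with $0<\phi<\pi/2$. Then $m=(\omega\cos\phi,\sin\phi)$, with $\omega$ determined up to $\mathbb Z_n$, and
\[
\ol m\cdot dm=i\cos^2\!\phi\;\theta,\qquad N=\cos^2\!\phi+n\sin^2\!\phi.
\]
Projecting $dm$ to $H_m$ along $T$, we get
\[
g=\Big|dm-\frac{\cos^2\!\phi}{N}\,\theta\,T\Big|^2
=d\phi^2+\cos^2\!\phi\,\Big(g_0+\frac{n^2\sin^2\!\phi}{N^2}\,\theta^2\Big).
\]
Put $r^2=1+n\tan^2\!\phi=N/\cos^2\!\phi$, so that $r$ ranges over $(1,\infty)$. Then
\[
1-\frac1{r^2}=\frac{n\sin^2\!\phi}N,\qquad
1+\frac{n-1}{r^2}=\frac nN,\qquad
\frac{dr}r=\frac{n\tan\phi}{N}\,d\phi.
\]
Hence $F=n^2\sin^2\!\phi/N^2$ and $dr^2/F=r^2d\phi^2/\cos^2\!\phi$, and \eqref{gLB} becomes
\begin{equation}\label{factor}
g_{\rm LB}=\frac{r^2}{\cos^2\!\phi}\,g=(1+|w|^2)(1+n|w|^2)\,g.
\end{equation}
The last factor is smooth and positive on all of $M$. So the right-hand side is the completion of \eqref{gLB} across the zero section, and $[g]$ is the conformal class of the LeBrun metric.
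\end{proof}

\section{The degeneration to Hitchin's twistor spaces}

Let $p_1,\dots,p_n$ be distinct polynomials of the form $\alpha t^2+\beta t-\ol\alpha$ with $\beta\in\RR$, where $t$ is an affine coordinate on $\CP^1$. Hitchin \cite{Hi} obtained the twistor space of a Gibbons--Hawking metric of type $A_{n-1}$ as a small resolution of
\begin{equation}\label{Hit}
\Big\{(x,y,\tau)\in\OO(n)\oplus\OO(n)\oplus\OO(2)\ \Big|\ xy=\prod_{i=1}^n(\tau-p_i(t))\Big\},
\end{equation}
with the real structure
\begin{equation}\label{Hitreal}
(t,\tau,x,y)\longmapsto\big(-1/\ol t,\ -\ol\tau/\ol t^{\,2},\ (-1)^n\ol y/\ol t^{\,n},\ \ol x/\ol t^{\,n}\big).
\end{equation}

Take any projective model $X(P_1\cdots P_n)$. Scaling each $P_i$ to have trace two, we write
\[
P_i=u\cdot v-\ell_i,\qquad \ell_i=b_i(u_1v_1-u_0v_0)+2c_iu_1v_0+2\ol c_iu_0v_1,
\]
with distinct pairs $(b_i,c_i)\in\RR\times\CC$. Honda's family is defined as follows. Let $\mathscr Q$ be the smooth locus of $\{s^2x_0^2-x_1^2=x_2x_3\}\subset\CP^3\times\CC$, with the real structure $(\ol x_0,\ol x_1,\ol x_3,\ol x_2;\ol s)$. The conjugate divisors
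\[
\mathscr D_1=\{sx_0-x_1=x_3=0\},\qquad\mathscr D_2=\{sx_0-x_1=x_2=0\}
\]
add up to a hyperplane section. In the bundle $[(n-1)\mathscr D_1+\mathscr D_2]\oplus[\mathscr D_1+(n-1)\mathscr D_2]$ over $\mathscr Q$ put
\[
\mathscr Z:=\Big\{(x,y)\ \Big|\ xy=\prod_{i=1}^n(x_0-b_ix_1-c_ix_2-\ol c_ix_3)\Big\},
\]
and let $\mathscr Z_s$ be its fiber over $s\in\CC$. For real $s$ we lift the real structure to $\mathscr Z_s$ by $(x,y)\mapsto-\varepsilon(\ol y,\ol x)$, where $\varepsilon=-1$ if $s^n<0$ and $\varepsilon=1$ otherwise (see Remark \ref{rem:sign}).

\begin{theorem}\label{thm:c}
For real $s$ with $0<|s|\le1$, the fiber $\mathscr Z_s$ is isomorphic to the complement of $E\cup\ol E$ in the projective model of a LeBrun twistor space on $n\CP^2$. For $s=1$ this is the given model. The fiber $\mathscr Z_0$ is isomorphic to a variety \eqref{Hit}. All these isomorphisms preserve the real structures.
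\end{theorem}

\begin{proof}
The manifold $\mathscr Q$ is exactly the locus where the matrix on the left below has rank one. So we can factor it as
\[
\begin{pmatrix}sx_0-x_1&x_3\\x_2&sx_0+x_1\end{pmatrix}
=2\begin{pmatrix}u_0\\u_1\end{pmatrix}\begin{pmatrix}v_0&v_1\end{pmatrix}.
\]
Then $\mathscr D_1$ and $\mathscr D_2$ are the divisors of $u_0$ and $v_0$, and the real structure sends $(u,v)$ to $(\ol v,\ol u)$. With $\tau=x_0$, the family $\mathscr Z$ becomes
\begin{equation}\label{family}
u\cdot v=s\tau,\qquad xy=\prod_{i=1}^n(\tau-\ell_i(u,v)),
\end{equation}
where $u,v\ne0$ and $(u,v,\tau,x,y)\sim(au,bv,ab\tau,a^{n-1}bx,ab^{n-1}y)$.

If $s\ne0$ is real, we eliminate $\tau$ and take $|s|^{n/2}(\varepsilon x,y)$ as new coordinates $(x,y)$. The real structure becomes \eqref{sigma}, and the equation becomes
\begin{equation}\label{rescaled}
xy=\prod_{i=1}^n(u\cdot v-s\ell_i).
\end{equation}
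The factors are distinct and have trace two, so no two are proportional. Their eigenvalues are $1\pm s\sqrt{b_i^2+4|c_i|^2}$. These are positive for $s=1$, and hence for $|s|\le1$. This proves the assertions for $s\ne0$.

If $s=0$, then $u\cdot v=0$ and we normalize $v=(-u_1,u_0)$. The remaining scalings have $a=b$, so $x,y,\tau$ have degrees $n,n,2$ in $u$. For $u=(1,t)$, the second equation of \eqref{family} is \eqref{Hit} with
\[
p_i(t)=-2c_it^2+2b_it+2\ol c_i.
\]
The conjugate point $(\ol v,\ol u,\ol\tau,-\ol y,-\ol x)$ is normalized by $(a,b)=(-1/\ol t,1/\ol t)$, and this gives \eqref{Hitreal}.
\end{proof}

If we let $s\to0$ in \eqref{rescaled} rather than in \eqref{family}, we obtain $xy=(u\cdot v)^n$. This recovers the link with Theorem \ref{thm:b} observed at the end of \cite[Section 4]{Ho11}.

\begin{remark}\label{rem:sign}
The sign of the lifted real structure is left implicit in \cite[Section 4]{Ho11}. For $s\ne0$ our choice is forced. Over a real point $v=\ol u$ the product $xy$ has the sign of $s^n$, so the opposite lift has fixed points. In particular, for odd $n$ the assertion about real structures needs different signs for $s>0$ and $s<0$. On $0\le s\le1$ one lift serves for every $n$.
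\end{remark}

\section{Discussions about related constructions}

For $n=1$ the action \eqref{action} only rescales $\xi$, and Steps 3 and 4 reduce to the classical description of the flag manifold as the twistor space of $\CP^2$ \cite{AHS}. Our proof rests on the fact that the same manifold $\Omega$ and the same lines $L_m$ serve for every $n$. Only the weights of the action change.

The 4-dimensional geometry behind this is known. The manifold $M$ is the weighted projective plane $\CP^2_{(1,1,n)}$ with the point $[0:0:1]$ removed. Joyce \cite{Jo} constructed self-dual structures on weighted projective planes as quaternionic quotients, and showed that the one on $\CP^2_{(1,1,n)}$ is conformal to the LeBrun metric. The equations $\xi\cdot\eta=0$, $|\xi|=|\eta|$, followed by division by a circle, are a twistor form of such a quotient. The class $[g]$ also contains Bryant's Bochner--K\"ahler metric \cite{Br}, in its description as a quotient of the CR sphere \cite{DG}. An explicit conformal factor between that metric and LeBrun's was found by Dabkowski and Lock \cite[Theorem 4.1]{DL}, and \eqref{factor} is a version of their formula. None of these results is assumed above. What we add is the map $\Phi$, which identifies Honda's limit with the quotient, together with the direct verifications in Steps 2--4.

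The statements of the three theorems, and the family $\mathscr Z$, are due to Honda. Kreu\ss ler and Stevens \cite{KS} also use the factorization in Theorem \ref{thm:a}, for discriminants of bidegrees $(4,4)$ and $(3,3)$, in their explicit deformation of conic bundles into double solids.

\end{document}
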